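\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\xx{\mathbf{x}}
\def\Enc{\mathcal{E}}
\def\Fol{\mathcal{F}}
\def\NP{\mathsf{NP}}
\def\coNP{\mathsf{coNP}}
\def\NEXP{\mathsf{NEXP}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title[Smallest Encoders]{Smallest Encoders for Constrained Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-state encoder converts arbitrary data, at a fixed rate, into words generated by a given labeled graph. We determine the complexity of finding the least number of states of such an encoder. Deciding whether $K$ states suffice is $\NEXP$-complete, even for binary data and irreducible constraints of finite type over a fixed alphabet. It follows, with no unproved hypothesis, that no polynomial-time algorithm computes the minimum. We also show that the classical lower bound on this minimum, the least norm of an approximate eigenvector, is $\NP$-hard to compute.
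\end{abstract}

\maketitle

\section{Introduction}

Recording channels restrict the sequences that may be written to them, so data must first pass through an encoder. The state splitting algorithm of Adler, Coppersmith and Hassner \cite{ACH83} builds a finite-state encoder from any \emph{approximate eigenvector} of the constraint, with at most as many states as the sum of its entries. Marcus and Roth \cite{MR91} proved a partial converse: every encoder has at least as many states as the largest entry of some approximate eigenvector. Designers try to close the gap between these bounds by merging states \cite{MSW92}. This theory leaves open whether the true minimum can be found efficiently; see the accounts of encoder complexity by Marcus, Roth and Siegel \cite{MRS98,MRS01}. To our knowledge no hardness result for the minimum was known.

We show that the minimum cannot be found efficiently. The corresponding decision problem is complete for nondeterministic exponential time (Theorem~\ref{t.main}), so it lies in neither $\NP$ nor $\coNP$ (Corollary~\ref{c.main}). The definitions are in \textsection\ref{s.definition}, and \textsection\ref{s.examples} describes the small graphs from which our constructions are assembled. In \textsection\ref{s.eigen} we recall the argument of Marcus and Roth and prove that their bound is $\NP$-hard to evaluate (Theorem~\ref{t.eigen}). The main reduction is in \textsection\ref{s.main}. There, a tight budget forces each encoder state to do the work of many states of the constraint at once, and the set of these states spells out a truth assignment.

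\section{Definition of an encoder}
\label{s.definition}

We follow the terminology of \cite{MRS01}. A \emph{labeled graph} $G$ is a finite directed multigraph in which each edge bears a letter of a finite alphabet. Its vertices are called \emph{states}. The \emph{follower set} $\Fol_G(u)$ consists of the words spelled by finite paths starting at $u$. The \emph{constrained system} $S(G)$ is the union of all follower sets.

We call $G$ \emph{irreducible} if it is strongly connected, and \emph{deterministic} if the edges leaving any one state have distinct labels. It is \emph{lossless} if a path is determined by its first state, its last state and its word. If for some $\lambda$ the word of every path of length $\lambda$ determines the last state of that path, then $S(G)$ is of \emph{finite type}.

\begin{definition} (Encoder)
Let $G$ be deterministic. An \emph{$(S(G),n)$-encoder} is a nonempty lossless labeled graph $\Enc$ such that every state has exactly $n$ outgoing edges and $S(\Enc)\subseteq S(G)$. We write $\mu(G,n)$ for the least number of states of such an encoder, or $\infty$ if there is none.
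\end{definition}

\begin{definition} (Approximate Eigenvector)
Let $A$ be the adjacency matrix of $G$, so that $A_{uv}$ counts the edges from $u$ to $v$. An \emph{$(A,n)$-approximate eigenvector} is a nonzero vector $\xx$ of nonnegative integers with $A\xx\geq n\xx$ in every coordinate.
\end{definition}

Three remarks put these definitions in context. \medskip

1. To use an encoder, one tags the edges leaving each state with the $n$ data symbols. The data then select a path, and its word is the output. The encoder is \emph{sliding-block decodable} if each data symbol can be recovered from a window of bounded length in the output. The number $\mu$ does not require this property, but our lower bounds remain true if it is required (Remark~\ref{r.decodable}). \smallskip

2. The bounds of \cite{MR91} and \cite{ACH83} are
\begin{equation}\label{e.bounds}
\min_{\xx}\|\xx\|_\infty \;\leq\; \mu(G,n)\;\leq\; \min_{\xx}\|\xx\|_1,
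\end{equation}
where $\xx$ ranges over the $(A,n)$-approximate eigenvectors. \smallskip

3. Franaszek's algorithm \cite{Fra80} tests whether the left side of \eqref{e.bounds} is at most $K$. It iterates $\xx\mapsto\min(\xx,\floor{A\xx/n})$ from the constant vector $K$, and takes time polynomial in $K$ and the size of $G$. Since the relevant $K$ can be exponentially large, this does not evaluate the bound in polynomial time. \medskip

In all our decision problems, graphs are given by listing their edges. Integers are written in binary unless we say otherwise.

\subsection{Comparison with other minimization problems}

Minimizing an incompletely specified finite-state machine is $\NP$-complete \cite{Pfl73}. Finding a smallest nondeterministic automaton equivalent to a given deterministic one is $\mathsf{PSPACE}$-complete \cite{JR93}. In both problems the machine sought has no more states than the input, whereas an encoder may need exponentially many.

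Within constrained coding, the closest hardness results we know concern decodability. Ashley, Karabed and Siegel \cite{AKS96} prove an $\NP$-completeness result for sliding-block decodability, and Chaichanavong and Marcus \cite{CM05} study the complexity of problems on block-type-decodable encoders.

\section{Examples}
\label{s.examples}

In this section $n=2$. Labels play no role yet, and we look only at what the inequality $A\xx\geq2\xx$ says about various configurations of edges.

\subsection{Ramps, relays and funnels}

Suppose that $u$ has $k$ outgoing edges, all ending at $v$. The inequality at $u$ is $2x_u\leq kx_v$. Along a path of single edges, which we call a \emph{ramp}, the entries of $\xx$ must at least double at each step. Along a path of double edges, a \emph{relay}, they cannot decrease. Along a path of quadruple edges, a \emph{funnel}, they may be halved at each step. A ramp of length $h$ followed by a funnel of length $h$ back to the starting point gives a graph on $2h$ states whose approximate eigenvectors all have an entry at least $2^h$.

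\subsection{Chains}

Suppose that each of the states $C_1,\ldots,C_L$ has two edges. One goes to the next state, where $C_{L+1}=u$, and the other goes to a state whose entry is at most $N$. Then
\[ 2(x_{C_j}-N)\leq x_{C_{j+1}}-N. \]
So $x_{C_1}\geq N$ implies $x_u\geq N$. On the other hand, $x_u<2^L$ implies $x_{C_1}\leq N$, because the entries are integers. Such a \emph{chain} passes a demand forward to $u$, while a surplus at $u$ is rounded away before it gets back to $C_1$.

\subsection{Arithmetic}
\label{s.arithmetic}

Consider a straight-line program with one input $t\in\N$. Each gate either adds two earlier values or halves an earlier value and rounds down. Assume that the last gate is a halving and that every other gate is used by a later one.

Make a graph with one state for each gate, and let the state $z$ of the last gate also stand for the input. An addition has two edges to each of its two operands, and a halving has one edge to its operand. This graph is irreducible. The inequality at a gate says that its entry is at most the result of applying the gate to the entries of its operands.

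Both operations are nondecreasing. Hence if $\xx$ is an approximate eigenvector and $t=x_z$, then each entry is at most the value of its gate on input $t$. In particular $t\geq1$. Conversely, if the output on some input $t\geq1$ is at least $t$, then the values of the other gates, together with $x_z=t$, form an approximate eigenvector.

\section{Approximate eigenvectors}
\label{s.eigen}

Our main reduction needs to know which encoder states are responsible for the lower bound in \eqref{e.bounds}. The next two lemmas extract this information from the argument of Marcus and Roth \cite{MR91}. Throughout, $G$ is deterministic and $\Enc$ is an $(S(G),n)$-encoder.

We say that a state $s$ of $\Enc$ \emph{serves} a state $u$ of $G$ if $\Fol_\Enc(s)\subseteq\Fol_G(u)$.

\begin{lemma}\label{l.serve}
\moniker{Service}
\begin{enumerate}[\em (i)]
\item If $s$ serves $u$ and has an edge labeled $a$ to $s'$, then $u$ has an edge labeled $a$, and $s'$ serves its endpoint.
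\item Some state of $\Enc$ serves some state of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from determinism. For (ii), choose $s$ in a strongly connected component of $\Enc$ that no edge leaves, and suppose that $s$ serves no state. Let $w$ be the word of a closed path at $s$, and let $U$ be the set of endpoints of the paths in $G$ that spell $w$. Then $U$ is nonempty, since $w\in S(G)$. Choose $w$ so that $U$ is as small as possible, and let $u\in U$.

Some path from $s$ spells a word outside $\Fol_G(u)$. Extend it to a closed path, with word $w'$. As $G$ is deterministic and $w'$ cannot be read from $u$, the word $ww'$ has fewer endpoints than $w$. This is a contradiction.
\end{proof}

\begin{definition} (Cluster)
A \emph{$u$-cluster} is a set of states of $\Enc$ that all serve $u$, and that can all be reached from one common state by paths spelling one common word (possibly empty).
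\end{definition}

\begin{lemma}\label{l.cluster}
\moniker{Cluster Inequality}
Two distinct edges that start in the same cluster and have the same label end at different states. If $x_u$ is the largest size of a $u$-cluster, then $\xx$ is an $(A,n)$-approximate eigenvector.
\end{lemma}

\begin{proof}
If two such edges had the same endpoint, then preceding them by the paths from the common state would contradict losslessness.

Let $C$ be a largest $u$-cluster. By Lemma~\ref{l.serve}(i), each of the $nx_u$ edges starting in $C$ has the label of an edge $u\to v$ of $G$. The edges with this label have distinct endpoints, which form a $v$-cluster, so there are at most $x_v$ of them. Summing over the edges leaving $u$ gives $nx_u\leq(A\xx)_u$. Finally, $\xx\neq0$ by Lemma~\ref{l.serve}(ii).
\end{proof}

\subsection{Verifying an encoder}

\begin{lemma}\label{l.verify}
\moniker{Verification}
The inequality $\mu(G,n)\leq K$ can be verified nondeterministically in time polynomial in $n$, $K$ and the size of $G$.
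\end{lemma}

\begin{proof}
The states reachable from any one state of an encoder form an encoder. By Lemma~\ref{l.serve}(ii), it therefore suffices to guess a labeled graph $\Enc$ of outdegree $n$ with at most $K$ states, a state $s$ from which all its states are reachable, and a state $u$ of $G$. We must check that $s$ serves $u$ and that $\Enc$ is lossless.

For the first check, explore the pairs of states reachable from $(s,u)$ along equally labeled edges. In each pair, every label available at the first state must be available at the second. For the second check, search $\Enc\times\Enc$ in the same way. Losslessness fails exactly when two distinct, equally labeled edges leave a common state and their pair of endpoints can reach the diagonal.
\end{proof}

\subsection{Computing the lower bound}

The next proof stores a truth assignment in the digits of one integer and tests it through fractional parts. This device is familiar from hardness proofs for simultaneous Diophantine approximation \cite{Lag85,ER09}.

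\begin{theorem}\label{t.eigen}
\moniker{The Lower Bound Is Hard to Compute}
Given an irreducible graph with adjacency matrix $A$ and an integer $K$, it is $\NP$-complete to decide whether there is an $(A,2)$-approximate eigenvector with $\|\xx\|_\infty\leq K$.
\end{theorem}

\begin{proof}
The vector itself is a certificate. For hardness, take a 3-CNF formula in the variables $1,\ldots,\nu$. Associate to it the following linear forms in $q_0,\ldots,q_\nu$:
\begin{enumerate}[(a)]
\item $q_i$, for $1\leq i\leq\nu$;
\item $3q_0-2q_i$, for $1\leq i\leq\nu$;
\item $2(l_1+l_2+l_3)-q_0$ for each clause, where the term $l_j$ is $q_i$ if the $j$th literal is the variable $i$, and $q_0-q_i$ if it is its negation.
\end{enumerate}
Let $g$ be the number of forms. The absolute values of the coefficients of each form sum to at most $11$. An integer vector $(1,e_1,\ldots,e_\nu)$ makes all the forms nonnegative if and only if $(e_i)$ is a satisfying assignment of zeros and ones.

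Let $\beta$ be the least power of $2$ above $72g$, and let $D=\beta^{\nu+1}$. For an integer $t\geq1$ put
\[ q_0=t/\beta^\nu, \qquad q_i=(t \bmod \beta^i)/\beta^{i-1} \quad (1\leq i\leq \nu). \]
For a form $\Lambda=\sum\kappa_iq_i$, let $a_\Lambda\in[0,D)$ be the residue of $\kappa_0+\sum_{i\geq1}\kappa_i\beta^{\nu+1-i}$ modulo $D$. Then
\[ r_\Lambda := (a_\Lambda t \bmod D)/\beta^\nu \]
is the residue of $\Lambda(q)$ modulo $\beta$, taken in $[0,\beta)$. We claim that the inequality
\begin{equation}\label{e.residues}
\sum_\Lambda r_\Lambda\leq 6g\floor{t/\beta^\nu}
\end{equation}
has a solution with $1\leq t<\frac43\beta^\nu$ if the formula is satisfiable, and no solution with $1\leq t<2\beta^\nu$ otherwise.

If $1\leq t<\beta^\nu$, then \eqref{e.residues} fails because $q_\nu>0$. If $\beta^\nu\leq t<2\beta^\nu$, write $t=\beta^\nu+\sum_i e_i\beta^{i-1}$ in base $\beta$. Then
\[ q_0=1+q_\nu/\beta,\qquad q_1=e_1,\qquad q_i=e_i+q_{i-1}/\beta\quad(i\geq2). \]
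Suppose that $(e_i)$ is a satisfying assignment. Then $t<\frac43\beta^\nu$ and $0\leq q_i\leq2$. Each form of type (b) or (c) is within $22/\beta<1$ of its value at $(1,e)$, which is $1$, $3$ or $5$. Thus every form lies in $[0,6]$, and \eqref{e.residues} holds.

Conversely, suppose that \eqref{e.residues} holds. The forms of type (a) give $q_i\leq6g$ for $i\geq1$. Hence $|\Lambda(q)|\leq66g$ and $|\Lambda(q)-\Lambda(1,e)|\leq66g/\beta<1$ for every form. If $\Lambda(q)$ were negative, then $r_\Lambda\geq\beta-66g>6g$, which is impossible. So the integer $\Lambda(1,e)$ is nonnegative for every form. This proves the claim.

Let $W$ be the least power of $2$ above $12g+\sum a_\Lambda$. After multiplication by $\beta^\nu$, inequality \eqref{e.residues} becomes $\Phi(t)\geq Wt$, where
\[ \Phi(t)=\Big(W-\sum_\Lambda a_\Lambda\Big)t+\sum_\Lambda D\floor{a_\Lambda t/D}+6g\beta^\nu\floor{t/\beta^\nu}. \]
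A program of polynomial length computes $\Phi(t)$ by additions and halvings, with all values at most $(W+6g)t$. Follow it by $\log_2W$ halvings, form the graph of \textsection\ref{s.arithmetic}, and set $K=2W\beta^\nu-1$.

A satisfying assignment gives an approximate eigenvector whose entries are at most $(W+6g)t<2W\beta^\nu$. Conversely, let $\xx$ be an approximate eigenvector bounded by $K$, and let $t=x_z\geq1$. The entry at the gate computing $\Phi$ is at least $Wt$ and at most $\min(\Phi(t),K)$. So $t<2\beta^\nu$ and \eqref{e.residues} holds, and the formula is satisfiable.
\end{proof}

\section{The number of states}
\label{s.main}

We now turn to $\mu(G,2)$ itself. We will construct a graph $G$ whose states are arranged in layers, and a budget $K$ that is just enough to pay for one cluster of a prescribed size in each layer. An encoder within this budget will turn out to list the truth tables of a family of Boolean functions.

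\subsection{Dependency formulas}

A \emph{dependency formula} consists of a set $X$ of universal variables, existential variables $y_1,\ldots,y_k$, sets $D_1,\ldots,D_k\subseteq X$, and a Boolean condition on the variables $Y=X\cup\{y_1,\ldots,y_k\}$. Functions $f_j:\{0,1\}^{D_j}\to\{0,1\}$ extend each $\xi\in\{0,1\}^X$ to an assignment $\alpha_\xi\in\{0,1\}^Y$ by the rule $\alpha_\xi(y_j)=f_j(\xi|_{D_j})$. They form a \emph{solution} if every $\alpha_\xi$ satisfies the condition.

Deciding whether a solution exists is $\NEXP$-complete under polynomial-time reductions, by a theorem of Peterson, Reif and Azhar \cite{PRA01}. We may assume that the condition is a conjunction of clauses, each on three distinct variables. Indeed, the usual conversion only adds existential variables, and these may be allowed to depend on all of $X$.

A \emph{test} is a set $I\subseteq Y$ of at most four variables together with a nonempty set $\Pi\subseteq\{0,1\}^I$ of \emph{patterns}, such that each value of each variable in $I$ occurs in some pattern. The test \emph{reads} the variables in $I$, and an assignment $\alpha$ \emph{passes} it if $\alpha|_I\in\Pi$. The \emph{blank} test has $I=\emptyset$. The \emph{trivial} test of $v$ has $I=\{v\}$ and allows both values.

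\begin{lemma}\label{l.balance}
\moniker{Balancing}
Solvability remains $\NEXP$-hard for dependency formulas with the following properties.
\begin{enumerate}[\em (i)]
\item $X$ and all the $D_j$ are nonempty.
\item The condition is a list of tests, and every variable is read by at least one of them.
\item If there is a solution, then there is one in which each $f_j$ takes the values $0$ and $1$ equally often.
\end{enumerate}
With the further restriction $|X|=1$, the problem is $\NP$-hard.
\end{lemma}

\begin{proof}
Add a new universal variable $v_0$ to $X$ and to every $D_j$, and replace each $y_j$ in the clauses by $y_j\oplus v_0$. Each clause becomes a test on its three variables and $v_0$. Append the trivial test of every variable. A solution $(f_j)$ of the old formula gives the balanced solution $(f_j\oplus v_0)$ of the new one. Setting $v_0=0$ in a solution of the new formula solves the old one. An old formula with no universal variables is an instance of 3-SAT.
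\end{proof}

For the rest of this section fix such a formula. Write $Y=\{v_1,\ldots,v_r\}$ and $M=2^{|X|}$, and let $c$ be the number of tests.

\subsection{Construction of the graph}

We first describe an auxiliary directed multigraph, whose vertices we call \emph{layers} and whose edges we call \emph{arcs}. Each layer $\ell$ has a \emph{weight} $w(\ell)$ and a set $Y_\ell$ of \emph{live} variables. Each arc has a test, which is blank unless another is specified. The layers are divided into a core, which checks the formula, and a frame, which controls the sizes of clusters.
\medskip

1. \textbf{The core.} Each core layer has two outgoing arcs and weight
\[ w(\ell)=2^{|Y_\ell\cap X|}. \]
The core begins with a sequence of layers
\[ P_1,\ldots,P_r,\quad T_1,\ldots,T_c,\quad Q_0,\ldots,Q_k \]
in which all variables are live. Both arcs from $P_i$ go to the next layer of the sequence. So do both arcs from $T_i$, and these bear the $i$th test of the formula. For $j<k$, the layer $Q_j$ has one arc to $Q_{j+1}$ and one to the first layer of \emph{branch $j$}. Both arcs from $Q_k$ go to the first layer of branch $k$.

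Each branch is specified by a list of variables. The list of branch $0$ is $X$, in any order. For $j\geq1$, the list of branch $j$ consists of $X\setminus D_j$, then $y_j$, then $D_j$. A branch has one layer for each variable $v$ on its list. The live variables of this layer are $v$ and the variables after $v$ on the list. Both of its arcs bear the trivial test of $v$ and go to the next layer of the branch. The arcs from the last layer go to a collector layer, defined below.
\medskip

2. \textbf{States and demands.} Each layer $\ell$, in the core or in the frame, contributes to $G$ a state $(\ell,*)$, and states $(\ell,v,b)$ for $v\in Y_\ell$ and $b\in\{0,1\}$. A \emph{demand} is a pair $(u,N)$ consisting of a state and a power of $2$. We make the demands
\begin{align*}
&\big((\ell,*),\,w(\ell)\big) &&\text{for each core layer } \ell,\\
&\big((P_i,v_i,b),\,M/2\big) &&\text{for } 1\leq i\leq r \text{ and } b\in\{0,1\}.
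\end{align*}
Number them from $1$ to $d$.
\medskip

3. \textbf{The frame.} Frame layers have no live variables. Let $L\geq2$ be an integer, to be chosen shortly. For each demand $(u,N)$, with $N=2^h$, we add four pieces.
\begin{itemize}
\item A \emph{ramp} $U_0,\ldots,U_h$ with $w(U_i)=2^i$, and one arc from $U_i$ to $U_{i+1}$ for $i<h$.
\item A \emph{funnel} $F_h,\ldots,F_0$ with $w(F_i)=2^i$, and four arcs from $F_i$ to $F_{i-1}$ for $i>0$. The layer $F_0$ is a collector layer.
\item A \emph{relay} $R_1,\ldots,R_L$ of layers of weight $N$, with two arcs from $R_j$ to $R_{j+1}$, where $R_{L+1}=F_h$.
\item A \emph{chain} $C_1,\ldots,C_L$ of layers of weight $N$, where $C_1=U_h$. Each $C_j$ has one arc to $R_j$. Its other arc goes to $C_{j+1}$ if $j<L$. The other arc of $C_L$, called the \emph{delivery arc}, goes to the layer containing $u$.
\end{itemize}
The \emph{distributor} consists of layers $Z_1,\ldots,Z_d$ of weight $1$, and we put $Z=Z_1$. The \emph{collector} consists of layers $O_0,\ldots,O_p$ of weight $1$. Each of $O_1,\ldots,O_p$ is the end of exactly one funnel or branch. The layer $Z_i$ has one arc to the first layer of the $i$th ramp and one to $Z_{i+1}$, where $Z_{d+1}=O_0$. The layer $O_i$ has two arcs to $O_{i+1}$, where $O_{p+1}=Z$.
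\medskip

4. \textbf{The budget.} Set
\[ K=\sum_\ell w(\ell), \]
the sum being over all layers. Take the least $L\geq2$ for which $2^{L-1}>K$. Since $K$ is at most $LM$ times a polynomial in the size of the formula, $L$ is polynomially bounded. So is the number $\lambda$ of layers.
\medskip

5. \textbf{Edges and labels.} Every layer has at most six incoming and at most four outgoing arcs. By K\H{o}nig's edge coloring theorem for bipartite multigraphs, we can color the arcs with six colors, in polynomial time, so that arcs with a common tail or a common head have different colors. Recolor the two arcs leaving $Z$ with two new colors. A \emph{letter} is a color together with a pattern, written as a string of four bits by padding with zeros. The alphabet thus has $128$ letters.

For each arc $e$ from $\ell$ to $\ell'$ and each pattern $\pi$ of its test, $G$ has the following edges, all labeled by the color of $e$ and $\pi$.
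\begin{itemize}
\item There is an edge from $(\ell,*)$ to $(\ell',*)$. If $e$ is the delivery arc of a demand $(u,N)$, this edge goes to $u$ instead.
\item There is an edge from $(\ell,v,b)$, unless the test reads $v$ and $\pi(v)\neq b$. It goes to $(\ell',v,b)$ if $v\in Y_{\ell'}$, and to $(\ell',*)$ otherwise.
\end{itemize}
Finally, discard the states that cannot be reached from $(Z,*)$. These are exactly the states $(P_i,v_j,b)$ with $j>i$. This completes the construction of $G$ and $K$, which takes polynomial time.
\medskip

Informally, the state $(\ell,v,b)$ remembers a single promise, that $v$ has the value $b$. No state of $G$ remembers more than one.

\begin{lemma}\label{l.layers}
\moniker{Separation of Layers}
The graph $G$ is deterministic and irreducible, and $S(G)$ is of finite type. A state of an $(S(G),2)$-encoder cannot serve states in two different layers.
\end{lemma}

\begin{proof}
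Determinism follows from the coloring. Every state has at least one edge for each arc leaving its layer, by the definition of a test. Every cycle of arcs passes through $Z$, so every walk of $\lambda$ arcs includes an arc leaving $Z$. In particular every state can reach $(Z,*)$, and $G$ is irreducible.

An arc leaving $Z$ is recognizable from its color. Working forward and backward from it, we see that the colors of a walk of $\lambda$ arcs determine the whole walk. So a word of length $\lambda$ in $S(G)$ determines the layer in which it starts. Every encoder state generates such a word, which proves the last assertion. The word also determines its last state in $G$, because the layer $Z$ has only one state and $G$ is deterministic.
\end{proof}

\subsection{Meeting the demands}

\begin{lemma}\label{l.forcing}
\moniker{Forcing}
Let $\xx$ be an $(A,2)$-approximate eigenvector of $G$ with $\|\xx\|_\infty\leq K$. Then $x_u\geq N$ for every demand $(u,N)$, and $x_{(\ell,*)}\geq w(\ell)$ for every layer $\ell$.
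\end{lemma}

\begin{proof}
For a frame layer $\ell$ write $x_\ell$ for $x_{(\ell,*)}$, and let $t=x_Z$. The graph becomes acyclic when $(Z,*)$ is removed, so $t=0$ would imply $\xx=0$. Thus $t\geq1$.

We first work backward to obtain upper bounds. In the collector,
\begin{equation}\label{e.collector}
x_{O_0}\leq\cdots\leq x_{O_p}\leq t.
\end{equation}
Fix a demand $(u,N)$. In its funnel $x_{F_i}\leq2x_{F_{i-1}}$, so in its relay
\begin{equation}\label{e.relay}
x_{R_1}\leq\cdots\leq x_{R_L}\leq x_{F_h}\leq Nt.
\end{equation}
Put $\delta_j=x_{C_j}-Nt$ for $j\leq L$, and $\delta_{L+1}=x_u-Nt$. The inequality at $C_j$ gives
\begin{equation}\label{e.chain}
2\delta_j\leq\delta_{j+1}+(x_{R_j}-Nt)\leq\delta_{j+1}.
\end{equation}
Hence $\delta_2\leq2^{1-L}K<1$. As $\delta_2$ is an integer, we get $\delta_2\leq0$, and then $\delta_1\leq0$. In the ramp $x_{U_{i+1}}\geq2x_{U_i}$, so $x_{U_0}\leq t$. This holds for every demand, and backward induction along the distributor gives $x_{Z_i}\leq t$ for all $i$.

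Now we work forward from $x_{Z_1}=t$. The entry at $Z_i$ is at most the average of the entries at its two successors, and both of those are at most $t$. So the entry equals $t$ at every distributor layer, at the first layer of every ramp, and at $O_0$. By \eqref{e.collector} it equals $t$ throughout the collector.

For each demand it follows that $x_{U_i}\geq2^it$, and so $\delta_1=0$. In \eqref{e.chain} with $j=1$, both $\delta_2$ and $x_{R_1}-Nt$ are nonpositive, so both vanish. Then \eqref{e.relay} consists of equalities, and $x_{F_i}\geq2^it$ for all $i$. Also \eqref{e.chain} gives $\delta_j\geq0$ for all $j\leq L+1$.

We have shown that $x_\ell\geq w(\ell)t$ for every frame layer and that $x_u\geq Nt$ for every demand. The bounds for the core layers are among the demands.
\end{proof}

\subsection{From an encoder to a solution}

Suppose that $\Enc$ is an $(S(G),2)$-encoder with at most $K$ states, and let $\xx$ be the vector of Lemma~\ref{l.cluster}. By Lemma~\ref{l.forcing}, each layer $\ell$ has an $(\ell,*)$-cluster $V_\ell$ of size at least $w(\ell)$. These clusters are disjoint by Lemma~\ref{l.layers}. Since the weights add up to $K$, we conclude that
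\begin{equation}\label{e.partition}
\text{the clusters $V_\ell$ partition the states of $\Enc$, and $|V_\ell|=w(\ell)$.}
\end{equation}
Any encoder state that serves a state of layer $\ell$ must lie in $V_\ell$. An edge starting in $V_\ell$ has the color of a unique arc from $\ell$ to some layer $\ell'$, and it ends in $V_{\ell'}$. We say that the edge lies \emph{over} this arc.

From here on we consider only the core layers other than $P_1,\ldots,P_r$, and the collector layers. Say that $s\in V_\ell$ \emph{carries} the assignment $\alpha\in\{0,1\}^{Y_\ell}$ if $s$ serves $(\ell,v,\alpha(v))$ for every $v\in Y_\ell$. So far a state might carry several assignments, or none.

\begin{lemma}\label{l.rigid}
\moniker{Rigidity}
In each of these layers, an assignment is carried by at most one state. Suppose that $s$ carries $\alpha$ in a core layer $\ell$, and let $e$ be either arc from $\ell$, with head $\ell'$ and test $(I,\Pi)$. Then $\alpha$ passes the test, and $s$ has exactly one edge over $e$. This edge has pattern $\alpha|_I$ and ends at the state carrying $\alpha|_{Y_{\ell'}}$.
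\end{lemma}

\begin{proof}
We use induction, moving backward along the arcs. A collector layer has just one encoder state by \eqref{e.partition}, so the first assertion holds there.

Let $\ell$ be a core layer and assume the first assertion for the heads of its arcs. Note that $I\subseteq Y_\ell$ and $Y_{\ell'}\subseteq Y_\ell$. Apply Lemma~\ref{l.serve}(i) to each of the states $(\ell,v,\alpha(v))$ and to $(\ell,*)$. It shows that an edge from $s$ over $e$ has pattern $\alpha|_I\in\Pi$, and that its endpoint carries $\alpha|_{Y_{\ell'}}$. Thus both its label and its endpoint are determined. By losslessness there is at most one such edge. As $s$ has two edges and $\ell$ has two arcs, there is exactly one over each arc.

If two states of $V_\ell$ carried $\alpha$, their edges over $e$ would have the same label and the same endpoint. This contradicts Lemma~\ref{l.cluster}, because $V_\ell$ is a cluster.
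\end{proof}

\begin{lemma}\label{l.sound}
\moniker{Soundness}
If $\mu(G,2)\leq K$, then the formula has a solution.
\end{lemma}

\begin{proof}
We keep the notation above. First we show that every state of $V_{T_1}$ carries an assignment. Let $v=v_i$ and $b\in\{0,1\}$. The states from $(P_i,v,b)$ to $(T_1,v,b)$ form a path of double edges, so Lemma~\ref{l.forcing} gives
\[ x_{(T_1,v,b)}\geq x_{(P_i,v,b)}\geq M/2. \]
No encoder state serves both $(T_1,v,0)$ and $(T_1,v,1)$. Indeed, a path of length $c$ from it meets a test that reads $v$, and the pattern there would have to assign both values to $v$. Since $|V_{T_1}|=M$, each state of $V_{T_1}$ serves exactly one of the two. This holds for every $v\in Y$, so each state carries exactly one assignment.

By Lemma~\ref{l.rigid} these assignments are distinct. Call the set of them $\mathcal A$, so that $|\mathcal A|=M$. Following the arcs with the same lemma, we find that each $\alpha\in\mathcal A$ passes all the tests of the formula, and that $\alpha|_{Y_\ell}$ is carried in every later core layer $\ell$.

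Next, a state in $V_{Q_0}$ or in a branch layer carries at most one assignment. To see this, let $v$ be a live variable. There is a walk of arcs from the layer along which $v$ stays live until it is read. If the state carries an assignment, then by Lemma~\ref{l.rigid} it has exactly one path over this walk, and the word of this path displays the value assigned to $v$.

The members of $\mathcal A$ are therefore carried by $M$ distinct states of $V_{Q_0}$. Their edges into branch $0$ all have the same label, so by Lemma~\ref{l.cluster} they have distinct endpoints. But by Lemma~\ref{l.rigid} the endpoint depends only on $\alpha|_X$. Hence restriction to $X$ is injective on $\mathcal A$. Since $|\mathcal A|=2^{|X|}$, each $\xi\in\{0,1\}^X$ has exactly one extension $\alpha_\xi\in\mathcal A$.

It remains to show that $\alpha_\xi(y_j)$ depends only on $\xi|_{D_j}$. Let $\ell$ be the layer of branch $j$ whose arcs read $y_j$. Its live set is $\{y_j\}\cup D_j$, and it has $2^{|D_j|}$ encoder states. Every restriction $\alpha_\xi|_{Y_\ell}$ is carried by one of them, and different restrictions need different states. So there are at most $2^{|D_j|}$ such restrictions. All $2^{|D_j|}$ assignments to $D_j$ occur among them, so each occurs with just one value of $y_j$. This defines the function $f_j$.
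\end{proof}

\subsection{From a solution to an encoder}

\begin{lemma}\label{l.complete}
\moniker{Completeness}
If the formula has a solution, then there is an $(S(G),2)$-encoder with $K$ states in which the word of any path of length $\lambda$ determines the first edge of that path.
\end{lemma}

\begin{proof}
Take a balanced solution, as in Lemma~\ref{l.balance}(iii). For each core layer $\ell$, let $V_\ell$ be a separate copy of the set
\[ \{\alpha_\xi|_{Y_\ell} \,:\, \xi\in\{0,1\}^X\}. \]
Whenever $y_j$ is live, so is all of $D_j$. Hence an element of $V_\ell$ is determined by its universal variables, and $|V_\ell|=w(\ell)$. For each $\alpha\in V_\ell$ and each arc from $\ell$ to $\ell'$, with test $(I,\Pi)$, draw an edge from $\alpha$ to $\alpha|_{Y_{\ell'}}$, labeled by the color of the arc and the pattern $\alpha|_I$. This pattern lies in $\Pi$ because we started from a solution. If $\ell'$ is a collector layer, the edge ends at its only state.

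For each frame layer $\ell$, let $V_\ell$ be any set of size $w(\ell)$. The \emph{target} of an arc from $\ell$ to $\ell'$ is the set $V_{\ell'}$, with one exception: the target of the delivery arc for $(P_i,v_i,b)$ is $\{\alpha\in V_{P_i}:\alpha(v_i)=b\}$. This set has size $M/2$ because the solution is balanced. For every frame layer, the sizes of the targets of its arcs now add up to $2w(\ell)$. For each arc, draw one edge with the label of that arc into each element of its target. Distribute the starting points of these $2w(\ell)$ edges so that each state of $V_\ell$ gets two.

The resulting graph $\Enc$ has $K$ states and outdegree $2$. Relate each $s\in V_\ell$ to $(\ell,*)$ and, if $\ell$ is in the core, to all states of $G$ of the form $(\ell,v,s(v))$. If $s$ is related to $u$, then every edge from $s$ is matched by an equally labeled edge from $u$, and their endpoints are related. So $S(\Enc)\subseteq S(G)$.

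An edge of $\Enc$ is determined by its label and its endpoint. Indeed, these determine the arc, because arcs with a common head have different colors. For an arc from the frame we drew only one edge into each element of the target. For an arc from the core, every universal variable live at the tail is either live at the head or read by the test, and these variables determine the starting state. Consequently a path is determined by its word and its last state, and $\Enc$ is lossless.

Finally, a path of length $\lambda$ contains an edge leaving the only state of $V_Z$, and this edge is recognizable from its color. All earlier edges are then determined one at a time, going backward.
\end{proof}

\subsection{Complexity of the minimum}

\begin{theorem}\label{t.main}
\moniker{Minimizing Encoders Is $\NEXP$-Complete}
Given a deterministic labeled graph $G$ and integers $n$ and $K$, it is $\NEXP$-complete to decide whether $\mu(G,n)\leq K$. This remains true when $n=2$, the alphabet has $128$ letters, $G$ is irreducible and $S(G)$ is of finite type. Under the same restrictions but with $K$ written in unary, the problem is $\NP$-complete.
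\end{theorem}

\begin{proof}
Both membership statements follow from Lemma~\ref{l.verify}. By Lemmas~\ref{l.sound} and~\ref{l.complete}, our construction has $\mu(G,2)\leq K$ if and only if the formula has a solution. The graph has the stated properties by Lemma~\ref{l.layers}, so Lemma~\ref{l.balance} gives $\NEXP$-hardness. If $|X|=1$ then every weight is at most $2$, so $K\leq2\lambda$ is polynomially bounded. The last sentence of Lemma~\ref{l.balance} then gives $\NP$-hardness for unary $K$.
\end{proof}

\begin{corollary}\label{c.main}
\moniker{No Efficient Algorithm}
No polynomial-time algorithm computes $\mu(G,2)$. Moreover, the problem of deciding whether $\mu(G,2)\leq K$ belongs to neither $\NP$ nor $\coNP$.
\end{corollary}

\begin{proof}
The nondeterministic time hierarchy theorem \cite{SFM78} implies $\NP\neq\NEXP$, so the problem is not in $\NP$. In particular it has no polynomial-time algorithm. If it were in $\coNP$, then $\NP\subseteq\NEXP\subseteq\coNP$. Taking complements would give $\NP=\coNP$, and hence $\NP=\NEXP$ again.
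\end{proof}

\begin{remark}\label{r.decodable}
The encoder of Lemma~\ref{l.complete} is sliding-block decodable however its edges are tagged, while Lemma~\ref{l.sound} applies to all encoders. So the hardness statements of Theorem~\ref{t.main}, and Corollary~\ref{c.main}, hold for the minimum number of states in any class of encoders that contains the sliding-block decodable ones.
\end{remark}

\section{Concluding Remarks}

Our reductions leave the following three questions unanswered.

\subsection{Approximation}

The two sides of \eqref{e.bounds} differ by a factor of at most the number of states of $G$, and the left side can be computed in polynomial time with an $\NP$ oracle. For which approximation factors does the problem remain $\NEXP$-hard? Lemma~\ref{l.sound} uses the exact count \eqref{e.partition}, and does not rule out a constant factor.

\subsection{Encoding at capacity}

Our graph can read a variable without remembering the result, and this gives it more paths than the encoder uses. The chains are there to keep that surplus from helping. What is the complexity of computing $\mu(G,n)$ when $G$ is irreducible and the largest eigenvalue of $A$ is exactly $n$, so that there is no surplus at all?

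\subsection{Binary channels}

We have not tried to make the alphabet small. In practice one starts with a binary constraint and encodes $p$ data bits into $q$ channel bits at a time. Writing our letters as blocks of seven bits does not immediately give a reduction to this setting, because an encoder could place its block boundaries elsewhere. Is the problem $\NEXP$-complete for binary constraints at rate $1:2$?

\end{document}
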